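\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\aPr}{\overline{\mathrm{Pr}}}

\begin{document}
\title{Merhav's Error Exponents for Erasure Decoding\\
without Distance Enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a symmetry condition, Merhav obtained one-parameter lower bounds on the
random coding exponents of optimum erasure decoding, and showed that they are no
smaller than Forney's two-parameter bounds. His proof rests on the moments of
distance enumerators. We give a short, self-contained proof that uses only the
inequality $z\le z^r$, for $z\in[0,1]$ and $r\in(0,1]$, and the signs of two
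derivatives. The main observation is that the two-branch function in Merhav's
exponent results from maximizing over one of Forney's parameters. The proof treats
both error events together, holds at every block length with no prefactor, and
shows directly that the two authors' exponents are equal.

\medskip\noindent
{\bf Index Terms:} erasure decoding, undetected error, random coding, error exponent.
\end{abstract}

\section{Introduction}

Forney \cite{Forney68} found the optimum decoder with an erasure option for a
discrete memoryless channel (DMC), and analyzed it by methods going back to Gallager
\cite{Gallager68}. For a random code of rate $R$ and a decoding threshold $T\ge0$,
he showed that the probability of an erasure or an error has exponent at least
\begin{equation}\label{forney}
E_1(R,T)=\max_{0\le s\le\rho\le1}\,[E_0(s,\rho)-\rho R-sT],
\end{equation}
where
\begin{equation}\label{E0}
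E_0(s,\rho)=-\ln\sum_y\Big(\sum_xP(x)P^{1-s}(y|x)\Big)
\Big(\sum_{x'}P(x')P^{s/\rho}(y|x')\Big)^{\rho}
\end{equation}
and $E_0(0,0)=0$. His exponent for undetected errors is $E_1(R,T)+T$.

For channels and input distributions with a certain symmetry, Merhav
\cite[Theorem~1]{Merhav08} derived an exponent $E_1^*(R,T)\ge E_1(R,T)$ that is
optimized over $s$ alone. He sorts the incorrect codewords by conditional type,
estimates the moments of the number of codewords of each type through
double-exponential tail bounds, and then solves two constrained optimization
problems over types. The comparison with (\ref{forney}) comes from the exponential
tightness of these steps, so it needs lower bounds on the moments as well. He left
open whether $E_1^*$ can exceed $E_1$.

Later work turned to the exact ensemble exponents. They were computed by
Somekh-Baruch and Merhav \cite{SM11}, again with enumerators (see also the
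correction in \cite{HWM}). Tridenski and Zamir \cite{TZa,TZb} showed that
(\ref{forney}) is exact for $T\ge0$ when the transition probabilities are positive.
For such channels, the equality $E_1^*=E_1$ is therefore already a consequence of
their result together with Merhav's theorem.

Here we prove Merhav's theorem itself by an elementary argument, with no types,
enumerators, concentration estimates or lower bounds on probabilities. Write
Forney's objective as a function of $\rho$ and $t=s/\rho$, so that $E_1$ is its
maximum over the unit square. One differentiation shows that $E_1^*$ is the supremum
of the \emph{same} function with the constraint $t\le1$ removed. A second shows that
nothing is gained by removing it. What remains is Forney's bound, which we derive in
a few lines for both error events at once.

The first of these steps, identity (\ref{key}) below, is the contribution of this
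paper, and we have not seen it elsewhere. The other ingredients are known, although
we prove them all. The redundancy of the constraint $t\le1$ appears, without the
symmetry assumption, in \cite{TZa,TZb}. The weighted sum of the two error
probabilities that we use is the Lagrangian behind Forney's decoder, as in
\cite{MF07,HWM}, and our bound on it is a variant of the arguments of Gallager and
Forney.

Section 2 describes the setting. Section 3 states the theorem and comments on it,
and Section 4 contains the whole proof.

\section{Notation and Preliminaries}

Bold letters stand for vectors of length $n$, and $\bE$ for expectation. The DMC has
finite alphabets $\calX$ and $\calY$ and transition law
$P(\by|\bx)=\prod_iP(y_i|x_i)$. In sums of powers of transition probabilities, we
omit the terms whose transition probability is zero.

A code has $M=e^{nR}$ equally likely codewords $\bx_1,\ldots,\bx_M$. Rounding is
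immaterial, since we use only $M-1\le e^{nR}$. For $T\ge0$, Forney's decoder outputs
$m$ on the set
\begin{equation}\label{decoder}
\calR_m^*=\Big\{\by:\ P(\by|\bx_m)\ge e^{nT}\sum_{m'\ne m}P(\by|\bx_{m'})\Big\},
\end{equation}
and erases if $\by$ lies in none of these sets. Cases of equality may be resolved
either way. Let $\calE_1$ be the event of an erasure or a wrong decision, and
$\calE_2$ the event of a wrong decision, so that
\begin{align}
\Pr\{\calE_1\}&=\frac1M\sum_{m}\sum_{\by\notin\calR_m^*}P(\by|\bx_m),\label{P1}\\
\Pr\{\calE_2\}&=\frac1M\sum_{m}\sum_{\by\in\calR_m^*}\sum_{m'\ne m}P(\by|\bx_{m'}).
\label{P2}
\end{align}
We write $\aPr\{\calE_i\}$ for the averages of these probabilities when the codewords
$\bX_1,\ldots,\bX_M$ are independent, each with law $P(\bx)=\prod_iP(x_i)$.

\section{Main Result}

We prove Theorem 1 of \cite{Merhav08} in the following slightly stronger form.

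\begin{theorem}\label{main}
Let $T\ge0$. Suppose that, for each real $s$, the quantity
\begin{equation}\label{gamma}
\gamma(s)=-\ln\sum_{x\in\calX}P(x)P^s(y|x)
\end{equation}
is the same for all $y\in\calY$. Let $s_R\ge0$ satisfy
$\gamma(s_R)-s_R\gamma'(s_R)=R$, and put
\begin{align}
\Lambda(R,s)&=\begin{cases}\gamma(s)-R,&s\ge s_R,\\ s\gamma'(s_R),&s<s_R,\end{cases}\\
E_1^*(R,T)&=\sup_{s\ge0}\,\big[\Lambda(R,s)+\gamma(1-s)-sT-\ln|\calY|\big].
\label{merhav}
\end{align}
Then, for every $n$,
\begin{equation}\label{bound}
\aPr\{\calE_1\}+e^{nT}\,\aPr\{\calE_2\}\le e^{-nE_1^*(R,T)}.
\end{equation}
Moreover, $E_1^*(R,T)=E_1(R,T)$.
\end{theorem}

We make three remarks. First, the theorem contains all the assertions of Merhav's:
the exponent $E_1^*$ for $\calE_1$, the exponent $E_2^*=E_1^*+T$ for $\calE_2$, and
the inequality $E_1^*\ge E_1$. We do not rederive his two-sided moment estimates,
which are steps of his proof and not part of the statement.

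Second, $s_R$ is taken nonnegative, as in \cite{Merhav08}. The derivation there
assumes $R<I(X;Y)$, which gives $s_R<1$. The proof below applies to any nonnegative
root.

Third, the proof identifies Forney's best $\rho$. If $s_R\le1$ and $0<s\le1$, the
objective in (\ref{forney}) is maximized by $\rho=s/\max\{s,s_R\}$. For the binary
symmetric channel, the closed forms for $s_R$ and the optimum $s$ in \cite{Merhav08}
thus give both of Forney's parameters explicitly.

\section{Derivation of the Bound}

\subsection{Background}

Since $\sum_ye^{-\gamma(1)}=1$, the sum in (\ref{gamma}) has a positive term, so
$\gamma$ is finite and smooth on the real line. It is concave, because $-\gamma''(s)$
is the variance of $\ln P(y|X)$ when the law of $X$ is proportional to
$P(x)P^s(y|x)$. Multiplying over coordinates gives
\begin{equation}\label{product}
\sum_{\bx}P(\bx)P^s(\by|\bx)=e^{-n\gamma(s)}\qquad\text{for all }\by\in\calY^n.
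\end{equation}
Define
\begin{equation}\label{F}
F(\rho,t)=\rho[\gamma(t)-R]+\gamma(1-\rho t)-\rho tT-\ln|\calY|.
\end{equation}
Substituting (\ref{gamma}) into (\ref{E0}) shows that the objective in
(\ref{forney}) is $F(\rho,s/\rho)$. As $F$ is continuous and $F(0,t)=0$,
\begin{equation}\label{square}
E_1(R,T)=\sup_{0<\rho\le1,\ 0<t\le1}F(\rho,t).
\end{equation}

\subsection{One bound for both error events}

Fix $\rho,t\in(0,1]$, and let $\Gamma$ denote the left side of (\ref{bound}). By
(\ref{decoder})--(\ref{P2}), every code satisfies
\[
\Pr\{\calE_1\}+e^{nT}\Pr\{\calE_2\}
=\frac1M\sum_m\sum_{\by}\min\Big\{P(\by|\bx_m),\
e^{nT}\sum_{m'\ne m}P(\by|\bx_{m'})\Big\}.
\]
All values of $m$ contribute equally to the ensemble average. Taking $m=1$ and
conditioning on $\bX_1=\bx$, we get
\begin{equation}\label{Gamma}
\Gamma=\sum_{\bx,\by}P(\bx)P(\by|\bx)\,\bE\min\Big\{1,\sum_{m=2}^MZ_m\Big\},
\qquad Z_m=\frac{e^{nT}P(\by|\bX_m)}{P(\by|\bx)},
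\end{equation}
where the sum is over pairs with $P(\by|\bx)>0$.

Now $\min\{1,\sum_mZ_m\}\le\sum_mZ_m^t$. Indeed, if some $Z_m\ge1$ the right side is
at least $1$, and otherwise $Z_m\le Z_m^t$ for every $m$. Also, the expectation in
(\ref{Gamma}) lies in $[0,1]$, so it is at most its own $\rho$-th power. With
(\ref{product}), these two facts give
\[
\bE\min\Big\{1,\sum_{m=2}^MZ_m\Big\}
\le\Big(\sum_{m=2}^M\bE\{Z_m^t\}\Big)^{\rho}
\le e^{n\rho[R+tT-\gamma(t)]}\,P^{-\rho t}(\by|\bx).
\]
Inserting this in (\ref{Gamma}) and using (\ref{product}) again,
\[
\Gamma\le e^{n\rho[R+tT-\gamma(t)]}\,|\calY|^n\,e^{-n\gamma(1-\rho t)}
=e^{-nF(\rho,t)}.
\]
Hence $\Gamma\le e^{-nE_1(R,T)}$ by (\ref{square}). It remains to prove that
$E_1^*=E_1$.

\subsection{Elimination of the parameter $\rho$}

We claim that, for every $s>0$,
\begin{equation}\label{key}
\Lambda(R,s)=\max_{0<\rho\le1}\rho\,[\gamma(s/\rho)-R].
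\end{equation}
With $t=s/\rho$,
\[
\frac{d}{d\rho}\,\rho\,[\gamma(s/\rho)-R]=\gamma(t)-t\gamma'(t)-R.
\]
The right side vanishes at $t=s_R$, and it is nondecreasing in $t\ge0$ because its
derivative is $-t\gamma''(t)\ge0$. As $\rho$ rises from $0$ to $1$, the ratio $t$
falls from $\infty$ to $s$. The function being maximized is nondecreasing in $\rho$
while $t\ge s_R$, and nonincreasing afterwards. If $s\ge s_R$, the maximum is
therefore at $\rho=1$ and equals $\gamma(s)-R$. If $s<s_R$, it is at $\rho=s/s_R$ and
equals $(s/s_R)[\gamma(s_R)-R]=s\gamma'(s_R)$. This proves (\ref{key}).

The point $s=0$ can be dropped from (\ref{merhav}) by continuity. Substituting
(\ref{key}) and writing $s=\rho t$, we obtain
\begin{equation}\label{strip}
E_1^*(R,T)=\sup_{0<\rho\le1,\ t>0}F(\rho,t).
\end{equation}
Finally, for $t\ge1$,
\[
\frac{\partial F}{\partial t}=\rho\,[\gamma'(t)-\gamma'(1-\rho t)-T]\le0,
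\]
since $t>1-\rho t$, $\gamma'$ is nonincreasing, and $T\ge0$. So (\ref{strip}) is
unchanged when $t$ is restricted to $(0,1]$, and it then becomes (\ref{square}).
Thus $E_1^*(R,T)=E_1(R,T)$, and Theorem~\ref{main} is proved.\footnote{For channels
with zero entries, one might instead read (\ref{E0}) and (\ref{gamma}) with $0^0=1$
and $0^s=\infty$ for $s<0$. The conclusion is the same. The symmetry condition for
$s>0$ implies ours for all $s$, by analyticity. The objectives in (\ref{forney}) and
(\ref{merhav}) are unchanged for $0<s<1$ and can only decrease elsewhere, while the
proof shows that both suprema are approached with $0<s<1$.}
\hfill$\Box$

\end{document}
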